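\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}{\mathrm{a}^+}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\baselineskip=15pt

\title[Discrete harmonic polynomials in cones]{Discrete harmonic polynomials in cones:\\ a criterion in every dimension}
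\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every dimension, which random walks admit a discrete harmonic polynomial vanishing on the walls of a Weyl chamber. Such a polynomial exists if and only if the kernel equation of the walk can be solved in the coinvariant algebra of the reflection group, and the solution gives a formula for the positive one. The criterion amounts to a triangular system of independent equations on the moments, which we count exactly. The system is empty in dimension two only, which answers a question of Humbert and Raschel. We also characterise, among all cones, those in which a killed lattice walk has a polynomial positive harmonic function, and we relate the criterion to the group of the walk.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Let $d\geq 2$ and let $S(n)=X(1)+\cdots+X(n)$ be a random walk in $\R^d$ whose increments are independent copies of a vector $X$. We suppose that $X$ takes finitely many values $s\in\cS$, with probabilities $a(s)>0$, and that
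\begin{equation}
\label{eq:norm}
\E[X]=0,\qquad \E\bigl[\langle X,\xi\rangle^2\bigr]=|\xi|^2\quad\text{for all }\xi\in\R^d.
\end{equation}
A linear change of variables brings any centred, non-degenerate walk to this form. The discrete Laplacian of the walk is
\[
Lf(x)=\sum_{s\in\cS}a(s)f(x+s)-f(x).
\]

When the walk is killed outside a cone, its long-time behaviour is governed by a positive harmonic function $V$, constructed by Denisov and Wachtel \cite{DeWa-15}; see \cite{DuRaTaWa-22} for uniqueness. This function is defined by a limit and can rarely be computed. In several classical models it is a polynomial, such as a Weyl dimension polynomial \cite{Bi-91} or the Vandermonde determinant \cite{KoOCRo-02}. Our aim is to decide exactly when this happens.

We first consider orthants
\[
C=\{x_1\om_1+\cdots+x_d\om_d : x_1,\ldots,x_d>0\},
\]
where $(\om_i)$ is a basis of $\R^d$. These are the cones produced by \eqref{eq:norm} from walks in $\Z_+^d$ \cite{BMMi-10,BoBMKaMe-16}. Throughout, $x_i$ and $s_i$ are coordinates in the basis $(\om_i)$, and the walk has \emph{small steps} if all $s_i\in\{-1,0,1\}$. We write $F_i=\{x_i=0\}$ for the walls, $r_i$ for the orthogonal reflection in $F_i$, and $H$ for the group generated by $r_1,\ldots,r_d$.

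\begin{defn}
A \emph{Dirichlet polynomial} is a polynomial $P$ which satisfies $LP=0$ and vanishes on the walls. As in \cite{HuRa-25}, it is an \emph{$\ap$-polynomial} if its dominant term (its homogeneous part of top degree) is positive on $C$.
\end{defn}

Humbert and Raschel \cite{HuRa-25} proved that an $\ap$-polynomial is unique up to a constant, and that it can exist only if $H$ is finite and $C$ is a Weyl chamber of $H$. For $d=2$ they proved the converse, and identified the polynomial with $V$ when the walk cannot jump over the walls. They asked whether the converse holds in higher dimensions. Denisov, Elizarov and Wachtel \cite{DeElWa-26} gave a constructive treatment of the planar case under a moment assumption. For $d\geq3$, the existence results that we know of concern special walks, mostly with symmetric increments; see \cite{KoOCRo-02,KoSc-10} and \cite[Thm~4]{HuRa-25}.

To state our criterion, let $C$ be a Weyl chamber. Let $N$ be the number of reflections in $H$, and $P_0$ the product of linear forms defining their mirrors, taken positive on $C$. Let $\cP$ be the algebra of real polynomials in $\xi\in\R^d$. We use the coordinates $\xi_i=\langle\om_i,\xi\rangle$, so that $\langle x,\xi\rangle=\sum x_i\xi_i$. Let $I\subset\cP$ be the ideal generated by the $H$-invariants without constant term. The \emph{coinvariant algebra}
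\[
\cB=\cP/I=\cB_0\oplus\cdots\oplus\cB_N
\]
is graded, has dimension $|H|$, and carries the linear form $\int f=(f(\partial)P_0)(0)$. Let $H_{\om_i}$ be the stabiliser of $\om_i$, which is generated by the $r_j$ with $j\neq i$, and let $\cB^{(i)}\subset\cB$ be the subalgebra that it fixes.

\begin{defn}
A tuple $z=(z_1,\ldots,z_d)$ is \emph{admissible} if $z_i\in\cB^{(i)}$ and $z_i-\xi_i\in\cB_{\geq2}$ for every $i$. We then set
\begin{equation}
\label{eq:Pz}
P_z(x)=\int\exp(x_1z_1+\cdots+x_dz_d).
\end{equation}
\end{defn}

The $z_i$ are nilpotent, so $P_z$ is a polynomial. Here is the main result.

\begin{thm}
\label{thm:main}
Let $C$ be a Weyl chamber. The following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item there is an $\ap$-polynomial;
\item there is a non-zero Dirichlet polynomial;
\item some admissible $z$ satisfies the kernel equation
\begin{equation}
\label{eq:kernel}
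\sum_{s\in\cS}a(s)\exp(s_1z_1+\cdots+s_dz_d)=1\quad\text{in }\cB.
\end{equation}
\end{enumerate}
In that case the $\ap$-polynomial is $P_z$, up to a positive constant. Moreover, for every admissible $z$ and all small $\eps>0$, the polynomial $P_z(x/\eps)$ is the $\ap$-polynomial of some walk.
\end{thm}

We add three remarks. First, (ii) involves no condition on sign or degree. Second, the tuple $z=\xi$ gives $P_z=P_0$, and it solves \eqref{eq:kernel} when the walk is $H$-invariant; this is \cite[Thm~4]{HuRa-25}. Third, equation \eqref{eq:kernel} involves only the moments of order at most $N$. The equivalence of (i) and (iii), for polynomials of degree $N$, holds with the same proof whenever $\E|X|^N<\infty$.

The unknown $z$ can be eliminated by linear algebra. Write $M_k$ for the vector of moments of $X$ of order $k$.

\begin{thm}
\label{thm:count}
Let $C$ be a Weyl chamber. There are surjective linear maps $\Lambda_k$ and polynomial maps $\Phi_k$, with values in $\R^{\kappa_k}$ and depending only on $C$, such that an $\ap$-polynomial exists if and only if
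\begin{equation}
\label{eq:moments}
\Lambda_k(M_k)=\Phi_k(M_3,\ldots,M_{k-1})\qquad(3\leq k\leq N).
\end{equation}
The total number of equations is
\begin{equation}
\label{eq:kappa}
\kappa=\sum_k\kappa_k=|H|-\sum_{i=1}^d[H:H_{\om_i}]-\binom{d-1}{2}.
\end{equation}
The standard Gaussian moments solve \eqref{eq:moments}, and all nearby vectors $(M_3,\ldots,M_N)$ are realised by walks. Hence the existence of an $\ap$-polynomial is a condition of codimension exactly $\kappa$.
\end{thm}

The first two terms of \eqref{eq:kappa} count the chambers and the rays of the reflection arrangement. For $d=2$ they cancel, and we recover the existence theorem of \cite{HuRa-25,DeElWa-26}. For $d=3$, Euler's formula gives $\kappa=|H|/2-3$, that is, $9$, $21$ and $57$ equations in types $\mathsf A_3$, $\mathsf B_3$ and $\mathsf H_3$. The answer to the question of \cite{HuRa-25} is negative in every type:

\begin{cor}
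\label{cor:counter}
For every Weyl chamber of dimension $d\geq3$, and a suitable scaling of the $\om_i$, there is a walk with small steps that has no non-zero Dirichlet polynomial. In particular, $\kappa=0$ if and only if $d=2$.
\end{cor}

We turn to the killed walk. Here it is not necessary to assume that the cone is an orthant, or convex, or that the polynomial vanishes on the boundary.

\begin{thm}
\label{thm:cones}
Suppose that $\cS$ lies in a lattice $\mathcal L$ of $\R^d$. Let $C$ be a non-empty connected open cone, equal to the interior of its closure, and not invariant under the translations along any line. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item there is a polynomial $P\neq0$ such that, for all $x\in C\cap\mathcal L$,
\begin{equation}
\label{eq:killed}
P(x)\geq0\qquad\text{and}\qquad P(x)=\sum_{s\,:\,x+s\in C}a(s)P(x+s);
\end{equation}
\item $C$ is a Weyl chamber, the equations \eqref{eq:moments} hold, and the $\om_i$ can be scaled so that $\mathcal L\subset\sum\Z\om_i$ and $s_i\geq-1$ for all $s\in\cS$ and all $i$.
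\end{enumerate}
In that case $P$ is a positive multiple of $P_z$, with $z$ as in \eqref{eq:kernel}, and $P_z=V$ on $C\cap\mathcal L$.
\end{thm}

Our last result concerns the group of the walk. Let $\cR=\R[[\xi_1,\ldots,\xi_d]]$ and
\[
K(\xi)=\E\bigl[e^{\langle X,\xi\rangle}\bigr]-1\in\cR.
\]
We shall see that $\cR$ has a unique non-trivial automorphism $\sigma_i$ fixing $K$ and the $\xi_j$ with $j\neq i$. Put $G=\langle\sigma_1,\ldots,\sigma_d\rangle$. For small steps, this is the usual group of the walk \cite{FaIaMa-17,BMMi-10,BoBMKaMe-16}, written in the variables $e^{\xi_i}$ and expanded at $(1,\ldots,1)$. Let $m_{ij}$ be the order of $r_ir_j$.

\begin{thm}
\label{thm:group}
Let $C$ be a Weyl chamber.
\begin{enumerate}[label={\rm(\alph*)}]
\item The group $G$ acts on $\cR/(K)$ through a finite group if and only if every non-zero homogeneous polynomial $D$ with $\Delta D=0$ that vanishes on the walls is the dominant term of a Dirichlet polynomial.
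\item Suppose that $d=3$ and the steps are small. An $\ap$-polynomial exists if and only if, whenever $\{i,j,l\}=\{1,2,3\}$, the automorphism $(\sigma_i\sigma_j)^{m_{ij}}$ is the identity modulo the ideal $\bigl(K,\xi_l^{N-m_{ij}+1}\bigr)$.
\end{enumerate}
\end{thm}

In particular, in a Weyl chamber, a finite group always produces an $\ap$-polynomial.

Several ingredients come from earlier work. That $G$ linearises to $H$ at the critical point is due, for small steps, to Gohier, Humbert and Raschel \cite{GoHuRa-25}, and it is shown in \cite{ElHuRa-26} that a finite $G$ is isomorphic to $H$. We also use Macaulay's duality between polynomials and ideals, and the classical linearisation of a finite group by averaging. The identification of $P_z$ with $V$ follows the planar argument of \cite{HuRa-25}, credited there to P.~Tarrago. The main new step is Proposition~\ref{prop:key}: a Dirichlet polynomial forces the $\sigma_i$ to satisfy the Coxeter relations modulo its annihilator.

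\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We identify a vector with the linear form that it defines. Let $(\be_i)$ be the basis dual to $(\om_i)$, and $\al_i=\be_i/|\be_i|$ the inner unit normal to $F_i$. Let $\fm$ be the maximal ideal of $\cR$, and $q=\frac12|\xi|^2$. Then $L=K(\partial)$ on polynomials, and
\[
K\equiv q\pmod{\fm^3}.
\]
Until Section~\ref{sec:end}, this congruence is the only property of $K$ that we use. Equation \eqref{eq:kernel} reads $K(z)=0$, where $z_i$ is substituted for $\xi_i$.

\subsection{Preliminaries}

Call $f$ \emph{antisymmetric} if $hf=\det(h)f$ for all $h\in H$. We need the following classical facts on a finite reflection group.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item $H$ is presented by the relations $r_i^2=(r_ir_j)^{m_{ij}}=1$. The polynomial $P_0$ is antisymmetric and divides every antisymmetric polynomial \cite[Chaps.~1 and~3]{Hu-90}.
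\item $\cB$ is isomorphic to the regular representation of $H$ \cite{Ch-55}. In particular, the only invariants in $\cB$ are the constants, and the character $\det$ occurs once.
\item $f(\partial)P_0=0$ if and only if $f\in I$ \cite{St-64}. In particular, $\Delta P_0=0$, and the pairing $\int fg$ on $\cB$ is non-degenerate.
\end{enumerate}
Note that $\int hf=\det(h)\int f$, and that $\cB=\cR/I\cR$.

The dominant term of a solution of $LP=0$ is harmonic for $\Delta$. We may therefore apply to it the next lemma, which is known \cite{GoHuRa-25,HuRa-25}. We recall the proof because we need it for all polyhedral cones.

\begin{lem}
\label{lem:dominant}
Let $C$ be a convex polyhedral cone and $H$ the group generated by the reflections in its walls. Let $D$ be a homogeneous polynomial with $\Delta D=0$ that vanishes on the walls. Then $D$ is antisymmetric. If $D>0$ on $C$, then $H$ is finite, $C$ is a chamber of $H$, and $D$ is a multiple of $P_0$.
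\end{lem}

\begin{proof}
If $r$ is the reflection in a wall, $D+rD$ is harmonic with zero Cauchy data on that wall, so it vanishes. Thus $D$ is antisymmetric, and it vanishes on all the mirrors of $H$. Suppose $D>0$ on $C$. Then the mirrors are finite in number. The group $H$ permutes their unit normals faithfully, so it is finite. The cone $C$ is bounded by mirrors and meets none, so it is a chamber. Finally, the invariant $DP_0$ has positive integral on the unit sphere. Spherical harmonics of distinct degrees are orthogonal, so $\deg D=N$, and (F1) concludes.
\end{proof}

From now on $C$ is a Weyl chamber. By the lemma and (F1), a non-zero Dirichlet polynomial has degree at least $N$. This gives the uniqueness of $\ap$-polynomials.

For a polynomial $Q$, put $\ell_Q(f)=(f(\partial)Q)(0)$ for $f\in\cR$. By Taylor's formula, $Q\mapsto\ell_Q$ is a bijection onto the linear forms on $\cR$ that vanish on a power of $\fm$. The annihilator of $Q$ is the ideal
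\[
\Ann Q=\{f\in\cR: f(\partial)Q=0\}=\{f\in\cR:\ell_Q(f\cR)=0\}.
\]

\subsection{The involutions}
\label{sec:invol}

Fix $i$, and let $\cR_i$ be the ring of series in the $\xi_j$ with $j\neq i$. Since $\al_i\perp\om_j$ for $j\neq i$, these $\xi_j$ together with $\al_i$ form a coordinate system in which $q-\frac12\al_i^2\in\cR_i$. By the implicit function theorem, there is a unique $c_i\in\cR_i\cap\fm^2$ such that $\partial K/\partial\al_i$ vanishes at $\al_i=c_i$. Taylor's formula gives $K=\gamma_i+\frac12(\al_i-c_i)^2U_i$, with $\gamma_i\in\cR_i$ and $U_i(0)=1$. Setting $\eta_i=(\al_i-c_i)\sqrt{U_i}$, we obtain
\begin{equation}
\label{eq:morse}
K=\gamma_i+\tfrac12\eta_i^2,\qquad \eta_i\equiv\al_i\pmod{\fm^2},\qquad\cR=\cR_i[[\eta_i]].
\end{equation}
An automorphism fixing $\cR_i$ and $K$ sends $\eta_i$ to $\pm\eta_i$. Let $\sigma_i$ be the one with the minus sign. It is an involution with linear part $r_i$, and its fixed ring is $\cR_i[[K]]$.

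\begin{lem}
\label{lem:dual}
A polynomial $Q$ is a Dirichlet polynomial if and only if $K\in\Ann Q$ and $\ell_Q\circ\sigma_i=-\ell_Q$ for all $i$. In that case $\Ann Q$ is stable under $G$.
\end{lem}

\begin{proof}
The equation $LQ=0$ means that $K\in\Ann Q$. As $\xi_j$ acts by $\partial/\partial x_j$, the polynomial $Q$ vanishes on $F_i$ if and only if $\ell_Q(\cR_i)=0$. When $K\in\Ann Q$, this means that $\ell_Q$ vanishes on the fixed ring of $\sigma_i$, that is, $\ell_Q\circ\sigma_i=-\ell_Q$. The last assertion follows from the second description of $\Ann Q$.
\end{proof}

For $i\neq j$, put $\rho_{ij}=(\sigma_i\sigma_j)^{m_{ij}}$. Its linear part is the identity, but it need not be the identity itself.

\begin{prop}
\label{prop:key}
If $Q$ is a Dirichlet polynomial, every $\rho_{ij}$ acts trivially on $\cR/\Ann Q$.
\end{prop}

\begin{proof}
Write $\rho=\rho_{ij}$ and $\ell=\ell_Q$. Since $(\rho-1)\fm^n\subset\fm^{n+1}$, the series
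\[
v=\log\rho=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}(\rho-1)^n
\]
converges to a derivation of $\cR$, and $\rho=e^v$. This derivation kills $K$ and the $\xi_l$ with $l\neq i,j$, because $\rho$ fixes them. From $\sigma_i\rho\sigma_i=\rho^{-1}$ and $\ell\circ\rho=\ell$ we get
\[
\sigma_iv\sigma_i=-v,\qquad\ell\circ v=0.
\]

We work in the coordinates $\eta_i$ and $\xi_l$, $l\neq i$. By \eqref{eq:morse},
\[
0=v(K)=\eta_i\,v(\eta_i)+\frac{\partial\gamma_i}{\partial\xi_j}\,v(\xi_j).
\]
The quadratic part of $\gamma_i$ is positive definite, so $\partial\gamma_i/\partial\xi_j$ is a non-zero element of $\cR_i$. It is therefore not divisible by the prime $\eta_i$. Hence $v(\xi_j)=g\eta_i$ for some $g\in\cR$, and
\begin{equation}
\label{eq:vY}
v=gY,\qquad Y=\eta_i\frac{\partial}{\partial\xi_j}-\frac{\partial\gamma_i}{\partial\xi_j}\frac{\partial}{\partial\eta_i}.
\end{equation}
As $\sigma_iY\sigma_i=-Y$, we have $\sigma_ig=g$. The form $\ell'(f)=\ell(gf)$ thus satisfies
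\[
\ell'\circ\sigma_i=-\ell',\qquad\ell'\circ Y=0.
\]

We claim that $\ell'=0$. Otherwise, let $n$ be the largest integer with $\ell'(\fm^n)\neq0$. Then $\ell'$ induces a non-zero form $\lambda$ on the space $\cP_n$ of homogeneous polynomials of degree $n$. It satisfies $\lambda\circ r_i=-\lambda$ and $\lambda\circ Y_0=0$, where $Y_0$ is the linear part of $Y$. The linear vector field $Y_0$ is non-zero, and kills $q$ and the $\xi_l$ with $l\neq i,j$. It therefore generates the rotations of the plane spanned by $\al_i$ and $\al_j$. Consequently $\lambda(f)=\lambda(\bar f)$, where $\bar f$ is the average of $f$ under these rotations. But $\bar f$ is a polynomial in $q$ and the $\xi_l$ with $l\neq i,j$, so it is fixed by $r_i$. Hence $\lambda(\bar f)=0$, a contradiction.

We have shown that $g\in\Ann Q$. Since $(\rho-1)\cR\subset v(\cR)\subset g\cR$, the proposition follows.
\end{proof}

\begin{lem}
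\label{lem:linear}
Let $J$ be a proper $G$-stable ideal containing a power of $\fm$, and suppose that all $\rho_{ij}$ act trivially on $A=\cR/J$. Then $r_i\mapsto\sigma_i$ defines an action of $H$ on $A$. There is a surjective algebra morphism $\phi:\cR\to A$ with $\phi\circ r_i=\sigma_i\circ\phi$ and $\phi(\xi_i)\equiv\xi_i$ modulo $\fm^2A$, for all $i$.
\end{lem}

\begin{proof}
The action exists by (F1). Let $p:\cP_1\to\fm A$ be the natural map. It is equivariant modulo $\fm^2A$, because $\sigma_i$ has linear part $r_i$. The average $|H|^{-1}\sum_h h\circ p\circ h^{-1}$ is equivariant and agrees with $p$ modulo $\fm^2A$. Its extension $\phi$ to $\cR$ is onto, since it is onto $\fm A/\fm^2A$ and $\fm A$ is nilpotent.
\end{proof}

\subsection{End of the proof}
\label{sec:end}

The implication (i)$\Rightarrow$(ii) is trivial.

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
Since $\cB_k=0$ for $k>N$, the polynomial $P_z$ has degree at most $N$, and its part of degree $N$ is $\int\langle x,\xi\rangle^N/N!=P_0(x)$. If $x_i=0$, the integrand in \eqref{eq:Pz} is fixed by $r_i$, so $P_z(x)=0$. Finally, for $f\in\cR$,
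\begin{equation}
\label{eq:fPz}
f(\partial)P_z(x)=\int f(z)\exp(x_1z_1+\cdots+x_dz_d).
\end{equation}
Taking $f=K$ gives $LP_z=0$.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
Let $Q\neq0$ be a Dirichlet polynomial and $A=\cR/\Ann Q$. By Lemma~\ref{lem:dual} and Proposition~\ref{prop:key}, Lemma~\ref{lem:linear} provides a morphism $\phi:\cR\to A$. The form $\ell_Q\circ\phi$ is non-zero and antisymmetric. It therefore equals $\ell_D$ for an antisymmetric polynomial $D\neq0$, and $\ker\phi\subset\Ann D$.

Among the non-zero polynomials $f(\partial)D$ with $f\in\cP$ invariant, choose one, $D'$, of least degree. It is antisymmetric, and by minimality it is annihilated by $I$. So $\ell_{D'}$ is an antisymmetric form on $\cB$. By (F2) it is a multiple of $\int$, which means that $D'$ is a multiple of $P_0$. By (F3),
\[
\ker\phi\subset\Ann D\subset\Ann P_0=I\cR.
\]
The projection $\cR\to\cB$ thus factors as $\psi\circ\phi$, with $\psi:A\to\cB$ an equivariant morphism. Let $z_i$ be the image under $\psi$ of the class of $\xi_i$ in $A$. It is fixed by $r_j$ for $j\neq i$, because $\sigma_j\xi_i=\xi_i$. It is congruent to $\psi\phi(\xi_i)=\xi_i$ modulo $\cB_{\geq2}$. So $z$ is admissible, and $K(z)=0$ because $K$ vanishes in $A$.
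\end{proof}

For the last assertion of the theorem we need a supply of walks.

\begin{lem}
\label{lem:gauss}
Every vector $(M_3,\ldots,M_N)$ close enough to the standard Gaussian one is the moment vector of a finitely supported law satisfying \eqref{eq:norm}.
\end{lem}

\begin{proof}
The product of $d$ Gauss--Hermite quadratures with $N+1$ nodes has positive weights and Gaussian moments up to order $N$. The monomials of degree at most $N$ are linearly independent on its support. Small changes of the weights thus produce all small changes of the moments of orders $0,\ldots,N$.
\end{proof}

Let $z$ be admissible. Since $q(z)\in\cB_{\geq3}$ and the $z_i$ generate $\cB$, there is a polynomial $K'\equiv q\pmod{\fm^3}$ with $K'(z)=0$. Let $z^\eps$ be obtained from $z$ by multiplying the components of degree $k$ by $\eps^{k-1}$. Then $z^\eps$ is admissible, $P_{z^\eps}(x)=\eps^NP_z(x/\eps)$, and $z^\eps$ is a zero of $\exp(\eps^{-2}K'(\eps\xi))-1$. This series is congruent to $q$ modulo $\fm^3$ and tends to $e^q-1$ as $\eps\to0$. By Lemma~\ref{lem:gauss}, for small $\eps$ it agrees up to order $N$ with the series $K$ of a walk. This completes the proof of Theorem~\ref{thm:main}.\qed

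\section{Proof of Theorem~\ref{thm:count}}

For $k\geq3$, let $E_k$ be the space of linear maps $\theta:\cB_1\to\cB_{k-1}$ such that $\theta(\xi_i)\in\cB^{(i)}$ for all $i$. Admissible tuples correspond to sequences $\theta_k\in E_k$ through $z_i=\xi_i+\sum_k\theta_k(\xi_i)$. For any linear map $\theta:\cB_1\to\cB$, put
\[
\mu(\theta)=\sum_{i=1}^d\be_i\,\theta(\xi_i).
\]
This contraction does not depend on the pair of dual bases used, so $\mu(h\theta h^{-1})=h\mu(\theta)$ for $h\in H$.

Let $K_k$ be the part of degree $k$ of $K$, which encodes $M_k$. We have $q\in I$ and $\partial q/\partial\xi_i=\be_i$. So $K(z)\in\cB_{\geq3}$, and its component of degree $k$ is
\begin{equation}
\label{eq:degk}
K_k+\mu(\theta_k)+\Psi_k(K_3,\ldots,K_{k-1},\theta_3,\ldots,\theta_{k-1})\in\cB_k,
\end{equation}
where $\Psi_k$ is a polynomial map and $\Psi_3=0$.

\begin{lem}
\label{lem:kernel}
The kernel of $\mu:E_k\to\cB_k$ is $\Hom_H(\cB_1,\cB_{k-1})$.
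\end{lem}

\begin{proof}
An equivariant $\theta$ lies in $E_k$, and $\mu(\theta)$ is an invariant of positive degree, so it vanishes by (F2).

Conversely, let $\theta\in E_k$ satisfy $\mu(\theta)=0$. Fix $i$, and put $\delta=r_i\theta r_i-\theta$ and $b=\delta(\xi_i)$. We have $\delta(\xi_j)=0$ for $j\neq i$, and $\mu(\delta)=0$. Hence $\al_ib=0$. Since $r_i\delta r_i=-\delta$, and $r_i\xi_i+\xi_i$ is a combination of the other $\xi_j$, we also have $r_ib=b$. The divided difference $f\mapsto(f-r_if)/\al_i$ commutes with multiplication by invariants, so it acts on $\cB$. It sends $\al_ib$ to $2b$. Therefore $b=0$, and $\theta$ commutes with $r_i$.
\end{proof}

Choose a complement $E'_k$ of this kernel in $E_k$. We claim that if \eqref{eq:kernel} has a solution, then it has one with $\theta_k\in E'_k$ for all $k$. Indeed, let $\theta\in\Hom_H(\cB_1,\cB_{k-1})$. The map $f\mapsto f+\theta(f)$ on linear forms extends to an equivariant morphism $\cP\to\cB$. By (F2) this morphism kills $I$, so it induces an equivariant endomorphism of the algebra $\cB$. Applied to a solution $z$, it gives another solution, with the same $\theta_3,\ldots,\theta_{k-1}$ and with $\theta_k$ replaced by $\theta_k+\theta$. The claim follows by induction on $k$.

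Now choose a complement $O_k$ of $\mu(E_k)$ in $\cB_k$, and restrict to $\theta_k\in E'_k$. The vanishing of the $\mu(E_k)$-component of \eqref{eq:degk} determines $\theta_k$. By induction, $\theta_k$ is a polynomial function of $M_3,\ldots,M_k$. The vanishing of the $O_k$-component is then an equation of the form \eqref{eq:moments}. Here $\Lambda_k$ is the projection of $K_k$ on $O_k$, which is surjective, and $\kappa_k=\dim O_k$.

It remains to count. Let $e$ be the number of irreducible components of $H$. An equivariant endomorphism of $\R^d$ preserves each line $\R\al_i$, and so is scalar on each component. Therefore $\Hom_H(\cB_1,\cB_1)$ and the space of invariant quadratic forms both have dimension $e$. By (F2), $\dim\cB^{(i)}=[H:H_{\om_i}]$ and $\dim\Hom_H(\cB_1,\cB)=d$. The parts of $\cB^{(i)}$ of degrees $0$ and $1$ are spanned by $1$ and $\xi_i$. Thus
\begin{align*}
\sum_{k\geq3}\dim\cB_k&=|H|-1-d-\binom{d+1}{2}+e,\\
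\sum_{k\geq3}\dim E_k&=\sum_{i=1}^d[H:H_{\om_i}]-2d,\\
\sum_{k\geq3}\dim\Hom_H(\cB_1,\cB_{k-1})&=d-e.
\end{align*}
By Lemma~\ref{lem:kernel}, $\kappa$ is the first sum, minus the second, plus the third. This is \eqref{eq:kappa}.

The triangular form of \eqref{eq:moments} shows that its solution set is the graph of a polynomial map, of codimension $\kappa$. It contains the Gaussian moments, since $e^q-1\in I\cR$. Lemma~\ref{lem:gauss} finishes the proof.\qed

\section{Proof of Theorem~\ref{thm:cones}}

\subsection{Sufficiency}

Assume (b), and let $P=P_z$. Let $\tau_x$ be the exit time from $C$ of the walk started at $x\in C\cap\mathcal L$. The walk leaves $C$ at a point of a wall, where $P$ vanishes. So the equation in \eqref{eq:killed} holds, and
\[
P(x)=\E[P(x+S(n));\tau_x>n]\quad\text{for all }n.
\]
The results of \cite[Thm~1 and its proof]{DeWa-15} apply, since $C$ is convex and $P_0$ is harmonic on all of $\R^d$. They give
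\[
V(x)=\lim_{n\to\infty}\E[P_0(x+S(n));\tau_x>n],\qquad\mathbb P(\tau_x>n)=O(n^{-N/2}).
\]
We always have $|S(n)|=O(n)$. By Hoeffding's inequality, $\mathbb P(|S(n)|>\sqrt n\log n)$ decays faster than any power of $n$. Since $\deg(P-P_0)<N$, it follows that
\[
\E\bigl[|P-P_0|(x+S(n));\tau_x>n\bigr]=O\bigl((\sqrt n\log n)^{N-1}n^{-N/2}\bigr)\longrightarrow0.
\]
Hence $P(x)=V(x)\geq0$, and (a) holds.

\subsection{Necessity}

Assume (a), and let $D$ be the dominant term of $P$. We repeatedly use that a polynomial vanishing on arbitrarily large grids is zero. Applied far inside $C$, this gives $LP=0$. Hence $\Delta D=0$, and \eqref{eq:killed} becomes
\begin{equation}
\label{eq:boundary}
\sum_{s\,:\,x+s\notin C}a(s)P(x+s)=0\qquad(x\in C\cap\mathcal L).
\end{equation}
Letting $x$ tend to infinity along a direction of $C$ shows that $D\geq0$ on $C$. By the minimum principle, $D>0$ on $C$.

\medskip

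\emph{Step 1: $D$ vanishes on $\partial C$.} Suppose that $D>0$ on the closure of a ball $U$ centred at a point of $\partial C$. Then $P>0$ on $tU$ for large $t$. Since $C$ is the interior of its closure, $U$ contains points $u\in C$ and $u'\notin\overline C$. By \eqref{eq:norm}, we can write $u'-u=\sum\lambda_ss$ with $\lambda_s\geq0$.

Start from a lattice point nearest to $tu$, and make the step $s$ at the times $1/\lambda_s,2/\lambda_s,\ldots$ up to time $t$. This path stays within a bounded distance of the segment $[tu,tu']$. For large $t$ it begins in $C$ and ends outside $C$. At its last point before it first leaves $C$, the sum \eqref{eq:boundary} is non-empty and has positive terms, which is impossible.

\medskip

\emph{Step 2: the normals to $\partial C$ are rational.} Let $u\in\partial C$ with $\nu=\nabla D(u)\neq0$. The set $\{D>0\}$ is connected in a suitable neighbourhood of $u$, where it meets $C$ and avoids $\partial C$. So it coincides with $C$ near $u$. We claim that the group $\langle\nu,\mathcal L\rangle$ is discrete. Suppose instead that it is dense in $\R$.

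By Dirichlet's approximation theorem, there are $t_n\to\infty$ and $x^{(n)}\in\mathcal L$ with $x^{(n)}-t_nu\to0$. If $\langle\nu,y\rangle\neq0$ and $n$ is large, then $x^{(n)}+y\in C$ if and only if $\langle\nu,y\rangle>0$. After normalisation and extraction of a subsequence, the polynomials $P(x^{(n)}+\cdot)$ converge to a polynomial $\widetilde P\neq0$.

Let $-b<0$ be the minimum of $\langle\nu,s\rangle$ on $\cS$, and $\cS_0$ the set where it is attained. Choose $\delta\in(0,b)$ with $\langle\nu,s\rangle\geq-b+\delta$ for $s\notin\cS_0$. If $y\in\mathcal L$ and $b-\delta<\langle\nu,y\rangle<b$, then \eqref{eq:boundary} at $x^{(n)}+y$ gives in the limit
\begin{equation}
\label{eq:slab}
\sum_{s\in\cS_0}a(s)\widetilde P(y+s)=0.
\end{equation}

For any $\eps>0$ there is $w\in\mathcal L$ with $0<\langle\nu,w\rangle<\eps$. Reducing a basis of $\mathcal L$ modulo $w$, we see that the lattice vectors with $|\langle\nu,\cdot\rangle|<\eps$ span $\R^d$. The points $y$ above therefore contain arbitrarily large grids, and \eqref{eq:slab} holds identically. But the dominant term of its left-hand side is a positive multiple of that of $\widetilde P$. This contradiction proves the claim.

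\medskip

\emph{Step 3: $C$ is a Weyl chamber.} Near a point $u$ as in Step~2, the unit normal to $\partial C$ is continuous and takes countably many values, so it is constant. Thus $\partial C$ is, near $u$, a piece of a rational hyperplane. This hyperplane contains the origin, since $\langle\nu,u\rangle=0$ by Euler's identity, and $D$ vanishes on it. There are only finitely many such hyperplanes, and the connected set $C$ lies on one side of each. Let $C'\supset C$ be the intersection of the corresponding open half-spaces.

The algebraic set $Z=\{D=0,\ \nabla D=0\}$ has codimension at least two. Otherwise $D$ would have zero Cauchy data on a piece of analytic hypersurface, and would vanish. Hence $C'\setminus Z$ is connected. It contains $C$ and avoids $\partial C$, so it equals $C$. Then $C'\subset\overline C$, and therefore $C'=C$. By Lemma~\ref{lem:dominant}, $C$ is a chamber of a finite reflection group and $D$ is a multiple of $P_0$. Since $C$ is not invariant along a line, it is an orthant.

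\medskip

\emph{Step 4: the walk does not jump over the walls.} The walls are rational, so we may scale the $\om_i$ so that $x_i(\mathcal L)=\Z$. Fix $i$ and put $b=-\min_s s_i\geq1$. Let $1\leq j\leq b$, and apply \eqref{eq:boundary} at the lattice points with $x_i=j$ whose other coordinates are large. We obtain
\[
\sum_{s\,:\,s_i\leq-j}a(s)P(x+s)=0\quad\text{on the whole hyperplane }x_i=j.
\]
For $j=b$, the dominant term argument of Step~2 shows that $P$ vanishes on $\{x_i=0\}$. If $b\geq2$, the case $j=b-1$ then shows that $P$ vanishes on $\{x_i=-1\}$. This would make $P_0$ divisible by $x_i^2$, which it is not. So $b=1$.

We have proved that $P$ is an $\ap$-polynomial. Theorems~\ref{thm:main} and~\ref{thm:count} give the remaining assertions.\qed

\section{Proof of Theorem~\ref{thm:group}}

\subsection{Part (a)}

Suppose that $G$ acts on $\cR/(K)$ through a finite group. An automorphism of finite order whose linear part is the identity is trivial, so this group is $H$. Let $D$ be as in the statement, of degree $n$. It is antisymmetric by Lemma~\ref{lem:dominant}. The restriction of $\ell_D$ to $\fm^n$ vanishes on
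\[
\fm^n\cap\bigl((K)+\fm^{n+1}\bigr)=q\cP_{n-2}+\fm^{n+1}.
\]
It therefore extends to a form $\ell$ on $\cR/((K)+\fm^{n+1})$. The average $|H|^{-1}\sum_h\det(h)\,\ell\circ h$ is another extension. By Lemma~\ref{lem:dual}, it comes from a Dirichlet polynomial, whose dominant term is $D$.

Conversely, suppose that every $D$ is such a dominant term. By Proposition~\ref{prop:key} and (F1), it suffices to show that a series $f$ annihilating all Dirichlet polynomials lies in $(K)$. Suppose that it does not. Ideals of $\cR$ are closed, so after subtracting a multiple of $K$ we may assume that the lowest homogeneous part $f_0$ of $f$ is not in $(q)$. Taking dominant terms gives $f_0(\partial)D=0$ for every $D$. The forms $\ell_D$ include all homogeneous antisymmetric forms on $\cP/(q)$. Hence
\[
\sum_{h\in H}\det(h)\,(hf_0)(hg)=0\quad\text{in }\cP/(q),\text{ for all }g\in\cP.
\]
Now $\cP/(q)$ is a domain on which $H$ acts faithfully. By Dedekind's lemma on the independence of characters, $f_0\in(q)$, a contradiction.

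\subsection{Part (b)}

Let $\{i,j,l\}=\{1,2,3\}$ and $m=m_{ij}$. The group $H_{\om_l}$ has $m$ reflections, so exactly $N-m$ factors of $P_0$ are non-zero at $\om_l$. Thus
\begin{equation}
\label{eq:order}
\partial_{\om_l}^{\,n}P_0=0\quad\text{if and only if}\quad n>N-m.
\end{equation}
Also, $\cB^{(l)}$ vanishes in degrees above $N-m$. Indeed, if $f$ is $H_{\om_l}$-invariant and homogeneous of such a degree, then $f(\partial)P_0$ is antisymmetric for $H_{\om_l}$ and has degree less than $m$, so it is zero.

\begin{proof}[Necessity]
Let $P$ be the $\ap$-polynomial, and $v=\log\rho_{ij}$. In the coordinates $\xi_1,\xi_2,\xi_3$, consider the divergence-free field $Y'=(\partial_jK)\partial_i-(\partial_iK)\partial_j$. It kills $K$ and $\xi_l$, so the argument leading to \eqref{eq:vY} shows that it is a multiple of $Y$. The factor is a unit, since $Y'$ has non-zero linear part. The proof of Proposition~\ref{prop:key} thus gives $v=g'Y'$ with $g'\in\Ann P$.

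For small steps, $K=A_-e^{-\xi_i}+A_0+A_+e^{\xi_i}$, with $A_0,A_\pm\in\cR_i$ and $A_-(0)=A_+(0)>0$. So $\sigma_i$ is the substitution $\xi_i\mapsto-\xi_i+\log(A_-/A_+)$, which has Jacobian $-1$. The Jacobian of $e^{tv}$ is then $1$ for integer $t$. Its coefficients are polynomials in $t$, so it is $1$ for all $t$. Hence $0=\operatorname{div}v=Y'g'$.

The lowest homogeneous part of $g'$ is therefore invariant under the rotations about $\om_l$, and is a polynomial in $q$ and $\xi_l$. Subtracting the same polynomial in $K$ and $\xi_l$, and repeating, we find $g'\in\R[[K,\xi_l]]$. So $g'\equiv\varphi(\xi_l)$ modulo $K$, for a series $\varphi$ with $\varphi(\partial_{\om_l})P=0$. By \eqref{eq:order}, $\varphi$ vanishes to order at least $N-m+1$. We conclude with the inclusion $(\rho_{ij}-1)\cR\subset g'\cR$.
\end{proof}

\begin{proof}[Sufficiency]
We show by induction on $k\geq3$ that some admissible $z$ satisfies $K(z)\in\cB_{\geq k}$. The case $k=N+1$ is \eqref{eq:kernel}. For $k=3$, take $z=\xi$.

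Suppose that $z$ works for $k$, and let $J$ be the kernel of the surjection $f\mapsto f(z)$ from $\cR$ to $\cB$. Then $J\subset\fm^2$, and $J=\Ann P_z$ by \eqref{eq:fPz} and (F3). Choose $K'\in J$ with $K'\equiv K\pmod{\fm^k}$, and let $\sigma'_i$ be its involutions. As $P_z$ is a Dirichlet polynomial for $K'(\partial)$, the ideal $J$ is stable under the $\sigma'_i$.

In the construction of Section~\ref{sec:invol}, replacing $K$ by $K'$ leaves $c_i$ unchanged modulo $\fm^{k-1}$ and $U_i$ unchanged modulo $\fm^{k-2}$. So $\eta_i$ and $\sigma_i$ are unchanged modulo $\fm^{k-1}$, and $\sigma_if\equiv\sigma'_if\pmod{\fm^k}$ for $f\in\fm^2$. It follows that $J+\fm^k$ is $G$-stable. This ideal contains $K$. It also contains each $\xi_l^{N-m_{ij}+1}$, because $z_l\in\cB^{(l)}$. By hypothesis, the $\rho_{ij}$ thus act trivially on $A=\cR/(J+\fm^k)$.

Let $\phi:\cR\to A$ be given by Lemma~\ref{lem:linear}. The graded algebra associated with $A$ is $\cB/\cB_{\geq k}$, with its usual action, so the only invariants in $A$ are the constants. Hence $\phi$ kills $I$ and $\fm^k$. By a dimension count, it induces an equivariant isomorphism $\cB/\cB_{\geq k}\to A$. Let $z'_i\in\cB_{<k}$ correspond to the class of $\xi_i$ in $A$. Then $z'$ is admissible.

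For each $i$, the morphisms $f\mapsto(\sigma_if)(z')$ and $f\mapsto r_i(f(z'))$ agree modulo $\cB_{\geq k}$. On $\fm^2$ they therefore agree modulo $\cB_{\geq k+1}$. Since $\sigma_iK=K$, the element $K(z')$ is $H$-invariant modulo $\cB_{\geq k+1}$. By (F2), it lies in $\cB_{\geq k+1}$.
\end{proof}

\section{Conditions of order three and examples}

Some of the equations \eqref{eq:moments} can be written down uniformly in all types.

\begin{prop}
\label{prop:cubic}
Let $C$ be a Weyl chamber and let $i,j,l$ be distinct. Put $Y_i=\langle\al_i,X\rangle$ and $Y_j=\langle\al_j,X\rangle$. If there is a non-zero Dirichlet polynomial, then
\begin{equation}
\label{eq:cubic}
\E\Bigl[\langle\om_l,X\rangle\Bigl(2Y_iY_j+\cos\bigl(\tfrac{\pi}{m_{ij}}\bigr)\bigl(Y_i^2+Y_j^2\bigr)\Bigr)\Bigr]=0.
\end{equation}
\end{prop}

\begin{proof}
Let $c=\cos(\pi/m_{ij})=-\langle\al_i,\al_j\rangle$, and write $y_i=\langle\al_i,x\rangle$, $y_j=\langle\al_j,x\rangle$. Put
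\[
w=(y_i+cy_j)y_j+(y_j+cy_i)y_i,\qquad Q=\langle\om_l,x\rangle\,w.
\]
The left-hand side of \eqref{eq:cubic} is $\E[Q(X)]=\ell_Q(K_3)$. By Theorem~\ref{thm:main} and \eqref{eq:degk}, $K_3$ is congruent modulo $I$ to a sum of products $\al_nb_n$, where $b_n$ is a quadratic form invariant under $H_{\om_n}$. The cubics in $I$ are such sums as well. This is clear for multiples of invariant quadratic forms, and follows from Euler's identity $3f=\sum_n\be_n\partial_{\om_n}f$ for invariant cubics. It is therefore enough to check that $\partial_{\al_n}Q$ has zero average under $H_{\om_n}$, for each $n$.

For $n=i$, we compute $\partial_{\al_i}Q=2(1-c^2)\langle\om_l,x\rangle y_j$, which is odd under $r_j\in H_{\om_i}$. The case $n=j$ is symmetric. For any other $n$, the group $H_{\om_n}$ contains $r_i$ and $r_j$. The polynomial $\partial_{\al_n}Q$ is a linear combination of the two terms of $w$, of $\langle\om_l,x\rangle y_i$ and of $\langle\om_l,x\rangle y_j$. Each of these is odd under $r_i$ or $r_j$.
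\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
The matrix $\Gamma=(\langle\al_i,\al_j\rangle)$ is positive definite, with non-positive entries off the diagonal. Let $\lambda$ solve $\Gamma\lambda=(1,\ldots,1)$. Taking the scalar product with the negative part of $\lambda$ shows that this part is zero, and the equations then give $\lambda_i\geq1$.

Scale the $\om_i$ so that $\be_i=\eps\lambda_i\al_i$. The covariance condition in \eqref{eq:norm} becomes $\E[X_iX_j]=\Sigma_{ij}$, where $\Sigma_{ij}=\eps^2\lambda_i\lambda_j\Gamma_{ij}$ has row sums $\eps^2\lambda_i>0$. Give the mass $-\Sigma_{ij}/2$ to each step $\pm(\om_i-\om_j)$ with $i<j$, the mass $\eps^2\lambda_i/2$ to each step $\pm\om_i$, and the remaining mass to $0$. For small $\eps$ this is a symmetric law satisfying \eqref{eq:norm}.

Next, add a small mass $\delta>0$ to each of the four steps $\pm\om_1\pm\om_2\pm\om_3$ with an even number of minus signs. Remove $2\delta$ from each of $\pm\om_1,\pm\om_2,\pm\om_3$, and add $8\delta$ to $0$. Then \eqref{eq:norm} still holds, and the only non-zero third moment is $\E[X_1X_2X_3]=4\delta$. For $(i,j,l)=(1,2,3)$, the left-hand side of \eqref{eq:cubic} is $8\delta|\om_3|^2/(|\be_1||\be_2|)\neq0$.
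\end{proof}

\begin{ex}
\textnormal{If $(\om_i)$ is orthonormal, then $\cB=\cP/(\xi_1^2,\ldots,\xi_d^2)$, and the only admissible tuple is $z=\xi$. The criterion is that $\E[\prod_{i\in T}X_i]=0$ for every set $T$ of at least three indices. This makes $2^d-1-d-\binom d2$ equations, in agreement with \eqref{eq:kappa}.}
\end{ex}

\begin{ex}
\textnormal{Take four independent centred walks on $\R$ with unit variance and third moments $c_1,\ldots,c_4$, killed when they cease to be ordered. Their projection on the hyperplane of zero sum is a walk in a chamber of type $\mathsf A_3$. The equations \eqref{eq:cubic} become $c_1-2c_2+c_3=c_2-2c_3+c_4=0$. A non-zero Dirichlet polynomial can thus exist only if the third moments are in arithmetic progression.}
\end{ex}

We close with a question that is not settled here. Theorem~\ref{thm:cones} decides, for each given lattice walk and cone, whether the positive harmonic function is a polynomial. It does not say for which Coxeter types some walk satisfies \eqref{eq:moments} together with the constraint $s_i\geq-1$. We do not know the answer in types $\mathsf H_3$, $\mathsf H_4$, $\mathsf F_4$ and $\mathsf E_8$.

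\end{document}
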